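# Optimal dynamic parameterized subset sampling by uniform jumps and one addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Umboh, Wang, Wirth and Zhang gave an optimal word-RAM data structure for dynamic parameterized subset sampling. It uses a three-level hierarchy, a lookup table with adapters, and exact generators for several geometric and Bernoulli distributions. We give a short, self-contained proof of the same theorem that uses none of these. We bucket the items by weight, and then bucket the buckets. One addition of packed integers replaces the lookup table, and jumps of uniformly random length replace the geometric variates.

## 1. Introduction

### The theorem

A set $S$ of $n$ items with nonnegative integer weights $w(x)$ undergoes insertions and deletions. A query supplies rationals $\alpha,\beta\ge 0$. It must return a subset of $S$ that contains each item $x$ independently, with probability exactly
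$$p(x)=\min\Big\{1,\ \frac{w(x)}{\alpha\sum_{y\in S}w(y)+\beta}\Big\}.$$
If the denominator is zero, we take $p(x)=1$ for positive weights and $p(x)=0$ for zero weights. Let $\mu=\sum_x p(x)$.

**Theorem 1** (Gan et al. [1, Theorem 1.1]). *On the word RAM there is a data structure for this problem with $O(n)$ worst-case construction time, $O(1+\mu)$ expected query time and $O(1)$ worst-case update time. It occupies $O(n)$ words at all times, where $n$ is the current size of $S$.*

### The model

The model is that of [1]. Words have $d\ge2$ bits, and $n$ and all weights are less than $2^d$. The word length is not treated as a constant, and it may be much larger than $n$. As usual, $O(n)$ means $O(n+1)$.

Call an integer *short* if it has $O(d)$ bits. The parameters $\alpha,\beta$ are ratios of short integers. On short integers, arithmetic (including integer division), shifts, Boolean operations and finding the highest set bit take $O(1)$ time. So does drawing a random word.

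We use two standard conventions that are implicit in [1]. A deletion receives a pointer to its item. An uninitialized block of memory can be allocated or freed in $O(1)$ time, and space is the total size of the allocated blocks.

Write $\mathrm{Uniform}(N)$ for a uniform element of $\{1,\dots,N\}$. For short $N$ it takes $O(1)$ expected time: draw $\lceil\log_2N\rceil$ bits until their value is below $N$, and add one. A coin of bias $a/b$ is the test $\mathrm{Uniform}(b)\le a$. We use no other random variates.

### Previous work

To my knowledge, the simplest proof of Theorem 1 so far is the original one. It also relies on the exact random variate generators of Bringmann and Friedrich [2].

Several related results address different problems or models.

- When the probabilities do not depend on the query, optimal structures are known in the static case [3] and the dynamic case [4, 5, 6].
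- The index of Huang and Wang [7] handles probabilities proportional to weight. Like [1, 4, 5], it uses a lookup table.
- Hafner and Meligrana [8] sample a single item exactly. They treat the number of weight classes as a constant, and their update time is amortized.
- Liu, Zhang and Li [9] sample subsets of static joins by Poisson thinning, on a real RAM with logarithms.

### What is new

The contribution is a simpler data structure and proof for Theorem 1. It rests on two observations.

1. **Uniform jumps suffice.** We can move through an array by jumps of uniform length and correct the bias with one rational coin (Lemma 2). Conditioning such a walk on entering a bucket only changes the range of its first jump (Lemma 3).
2. **After two rounds of bucketing, one addition suffices.** All but $O(\log d)$ of the buckets are then either certain or very unlikely to be selected. The coins of the remaining ones can be flipped together (Lemma 4).

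| | Proof in [1] | This proof |
|---|---|---|
| Structure | three levels of buckets, with groups and a substructure per group | two levels of buckets |
| Base case | lookup table and adapters | one addition |
| Randomness | bounded and truncated geometrics; coins needing multiprecision approximation | uniform integers |
| When $n$ changes | de-amortized global rebuilding | only arrays are resized |
| Working space of a query | $O(n)$ words | $O(1)$ words |

Lemma 2 also gives the truncated geometric generator of [1, Theorem 1.3], with $O(1)$ space in place of linear space (Section 6).

Several ingredients are classical. Repeated bucketing by powers of two goes back to work on dynamic weighted sampling [10, 11]. Our bucket weights, and the split into certain, unlikely and remaining buckets, follow [1]. Lemma 2 is a discrete instance of hazard-rate thinning [12, 13], and was suggested by Kalai's use of uniform steps to produce independent events [14]. Parallel comparison of packed fields is familiar from fusion trees [15]. No result from these works is assumed below.

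## 2. Uniform jumps

Let $m,N\ge1$ be short integers. Let $p_1,\dots,p_m\in[0,1/N]$, each available in $O(1)$ time as a ratio of short integers.

```
Walk:
    j ← 0
    repeat
        u ← Uniform(N);  j ← j + u
        if j > m then stop
        with probability (N − u + 1)·p_j, output j
```

The coin is well defined because $(N-u+1)p_j\le Np_j\le1$.

**Lemma 2.** *Walk outputs each $j\in\{1,\dots,m\}$ independently with probability $p_j$. Its expected time is $O(1+m/N)$, even conditioned on the length of its first jump.*

*Proof.* Fix $j$ and condition on the history before $j$: which of the positions $1,\dots,j-1$ the walk landed on, and which it output. Let $j-u$ be the last landing before $j$, counting the start $0$ as a landing.

The history says only that the jump from $j-u$ has length at least $u$. That length is therefore uniform on $\{u,\dots,N\}$. So the walk lands on $j$ with conditional probability $1/(N-u+1)$, and outputs $j$ with conditional probability
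$$\frac{1}{N-u+1}\cdot(N-u+1)\,p_j=p_j .$$
This does not depend on the history, which proves the first claim.

Each jump after the first exceeds $N/2$ with probability at least $1/2$, independently of the others. The walk stops after at most $2m/N+1$ such long jumps. Hence it makes at most $3+4m/N$ jumps in expectation. ∎

## 3. From buckets to items

Let $X$ be a set with positive short integer weights, and let $W\ge1$ be a ratio of short integers. A *$W$-sample* of $X$ contains each $x$ independently with probability $\min\{1,w(x)/W\}$. Write $\mu_W(X)$ for its expected size.

The *buckets* of $X$ are
$$X_i=\{x\in X:\ 2^{i-1}\le w(x)<2^i\},\qquad i\ge1,$$
and each is stored as an array. Let $X'$ be the set of nonempty buckets. We make $X'$ a weighted set by putting
$$w(X_i)=|X_i|\cdot2^i .$$

Let $K$ be the power of two with $K\le W<2K$. To *open* a bucket $X_i=\{x_1,\dots,x_m\}$, run Walk on it with
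$$N=\max\{1,K/2^i\},\qquad p_j=\min\{1,w(x_j)/W\},$$
but draw the first jump from $\mathrm{Uniform}(\min\{m,N\})$.

**Lemma 3.** *Opening every bucket in a $K$-sample of $X'$ produces a $W$-sample of $X$. The openings take $O(\mu_W(X))$ expected time in total, and $\mu_K(X')\le4\mu_W(X)$.*

*Proof.* Write $m_i,N_i$ for the values of $m,N$ at bucket $X_i$, so that $1/N_i=\min\{1,2^i/K\}$. For $x\in X_i$ we have $2^i/(4K)<w(x)/W<2^i/K$, and hence
$$\frac1{4N_i}\le\min\{1,w(x)/W\}\le\frac1{N_i}.$$
The upper bound shows that Lemma 2 applies. Summing the lower bound over all items gives
$$\sum_i m_i/N_i\le4\mu_W(X).\tag{1}$$

Imagine running the unmodified Walk independently on every nonempty bucket. By Lemma 2, this produces a $W$-sample of $X$. The first jump on $X_i$ lands inside the bucket with probability
$$\min\{1,m_i/N_i\}=\min\{1,w(X_i)/K\},\tag{2}$$
where both sides are $1$ if $2^i>K$. So the buckets in which the first jump lands form a $K$-sample of $X'$.

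Condition on this set of buckets. The walks on the other buckets output nothing. The walks on these buckets remain independent, and their first jumps are uniform on $\{1,\dots,\min\{m_i,N_i\}\}$. They are therefore exactly independent openings, which proves the first claim.

By (2) and Lemma 2, the expected time spent opening $X_i$ is
$$\min\{1,m_i/N_i\}\cdot O(1+m_i/N_i)=O(m_i/N_i).$$
By (2), also $\mu_K(X')\le\sum_i m_i/N_i$. Both remaining claims now follow from (1). ∎

## 4. One addition

We will apply Lemma 3 twice, passing from $S$ to $S'$ to $S''$. Since $S'$ has at most $d$ elements, each of its buckets has size at most $d$. This section shows how to sample from a collection of such small buckets directly.

Let $s_1,\dots,s_{2d}\in\{0,\dots,d\}$, and put $s_r=0$ for all other integers $r$. Let $L=2\lceil\log_2d\rceil$, so that $2^L\ge d^2\ge2d$ and $L^2=O(d)$. We view an $L^2$-bit integer as $L$ *fields* of $L$ bits each, numbered $0,\dots,L-1$ from the low end. Define the short integers
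$$M=\sum_{r:\ s_r>0}2^r,\qquad C(k)=\sum_{t=0}^{L-1}s_{k-t}\,2^{Lt}.$$
Thus field $t$ of $C(k)$ holds $s_{k-t}$.

**Lemma 4.** *Let $k\ge0$ be an integer with $k=O(d)$. Given $M$, $C(k)$ and constant-time access to each $s_r$, we can output each $r$ independently with probability*
$$q_r=\min\{1,\ s_r2^{r-k}\}$$
*in expected time $O(1+\sum_rq_r)$.*

*Proof.* We treat three ranges of $r$ independently.

*Range $r>k$.* Here $q_r=1$ if $s_r>0$, and $q_r=0$ otherwise. Output the positions above $k$ of the set bits of $M$, in $O(1)$ time each.

*Range $r\le k-L$.* Here $q_r\le d/2^L\le1/d$. If $k>L$, run Walk with $m=\min\{2d,k-L\}$, $N=d$ and $p_r=q_r$. This takes $O(1)$ expected time.

*Range $r=k-t$ with $0\le t<L$.* Compute, in $O(1)$ time, the mask
$$T=\sum_{t=0}^{L-1}(2^t-1)\,2^{Lt}=\frac{2^{L(L+1)}-1}{2^{L+1}-1}-\frac{2^{L^2}-1}{2^L-1}.$$
It selects the low $t$ bits of field $t$, for every $t$. Draw a uniform $L^2$-bit integer $R$ and compute
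$$Y=\big(C(k)+(R\ \mathrm{AND}\ T)\big)\ \mathrm{AND}\ (\mathrm{NOT}\ T).$$

The fields $U_t$ of $R\ \mathrm{AND}\ T$ are independent, and $U_t$ is uniform on $\{0,\dots,2^t-1\}$. No carry crosses a field boundary, because $s_{k-t}+U_t<d+2^{L-1}\le2^L$. Hence field $t$ of $Y$ is nonzero exactly when
$$s_{k-t}+U_t\ge2^t .$$
These events are independent, with probabilities $\min\{1,s_{k-t}/2^t\}=q_{k-t}$.

While $Y\ne0$, find the field $t$ containing its highest set bit, output $k-t$, and clear that field. This takes $O(1)$ time per output. ∎

## 5. The data structure

### Two storage routines

A *list* is an array that supports reading, writing, appending and removing the last entry in $O(1)$ worst-case time, using $O(1+\text{length})$ words. To remove any other entry, we move the last entry into its place.

For completeness, here is the standard implementation. Keep a main block of capacity $c$, initially $4$, and spare blocks of capacities $c/2$ and $2c$. Each write goes to every block in which it fits. Each update also copies the next four cells of the main block to the spares, where they fit. When the length reaches $c$, or falls to $c/4$ with $c>4$, the appropriate spare becomes the main block, now half full. The other two blocks are replaced by fresh spares. A main block of capacity $c$ lasts for at least $c/4$ updates, so the copying always finishes in time.

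We also need tables with $O(d)$ indices. Plain arrays would add $O(d)$ to the space and construction time, which is too much when $n\ll d$. The next lemma removes this term. Like the corresponding fact in [1], it packs small pointers into words.

**Lemma 5.** *A table of $D=O(d)$ short integers, initially all zero, can be created, read and written in $O(1)$ worst-case time. It uses $O(1+z)$ words when $z$ entries are nonzero.*

*Proof.* Let $h$ be the least power of two with $h^2\ge D$. Write each index as $ah+b$ with $0\le a,b<h$. Store the following.

- A list $E$ holds the pair (index, value) for each nonzero entry.
- A list $F$ holds a pair $(a,\mathrm{row}_a)$ for each $a$ that occurs in $E$. The row packs $h$ numbers, and number $b$ is the position of index $ah+b$ in $E$.
- A root packs $h$ numbers, and number $a$ is the position of $a$ in $F$.

Positions start at $1$, and $0$ means absent. A row or the root has $O(\sqrt d\log d)=O(d)$ bits, which gives the space bound.

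A read follows two positions. A write changes, adds or removes at most one pair in each list, a row being removed when it becomes zero. When a removal moves the last pair of a list, that pair's key identifies the one stored position that must be corrected. ∎

### Proof of Theorem 1

Items of weight zero are never sampled, so we leave them out of $S$.

The buckets of $S$ have indices $1,\dots,d$. Hence $|S'|\le\min\{n,d\}$, and all weights in $S'$ are below $2^{2d}$. The buckets of $S'$ therefore have indices $r=1,\dots,2d$, and their sizes $s_r=|(S')_r|$ are at most $d$. Define $M$ and $C(\cdot)$ from these sizes as in Section 4.

**What is stored.**

1. The total weight of $S$.
2. Each nonempty bucket of $S$ and of $S'$, as a record with a list of pointers to its members. Each member knows its position in that list. Two tables from Lemma 5, one for $S$ and one for $S'$, map bucket indices to these records.
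3. The integer $M$, and a third such table holding $C(g)$ for the multiples $g$ of $L$ with $0<g<2d+L$. Outside this range, $C(g)=0$.

Any $C(k)$ can be computed in $O(1)$ time. Write $k=g-e$, where $g$ is a multiple of $L$ and $0\le e<L$. Then
$$C(k)=\Big\lfloor\big(C(g)+2^{L^2}C(g-L)\big)\big/2^{Le}\Big\rfloor\bmod2^{L^2}.$$

**Space.** The bucket lists are nonempty and have total length $|S|+|S'|\le2n$. Each $s_r$ is a field of exactly one stored $C(g)$, so each of the three tables has at most $n$ nonzero entries. The space is $O(n)$ at all times.

**Updates.** To insert or delete $x$, let $i$ be the bit length of $w(x)$ and do the following.

1. If $S_i$ is nonempty, remove it from its bucket of $S'$.
2. Add $x$ to $S_i$, or remove it, and adjust the total weight.
3. If $S_i$ is now nonempty, add it to the bucket of $S'$ whose index is the bit length of $|S_i|\,2^i$.

Bucket records are created when needed and freed when they become empty. Steps 1 and 3 each change at most one size $s_r$. For each change we correct one bit of $M$ and one field of one $C(g)$. An update thus takes $O(1)$ worst-case time.

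**Construction.** Create the empty structure in $O(1)$ time and insert the $n$ items one by one.

**Queries.** Let $W=\max\{1,\ \alpha\sum_yw(y)+\beta\}$. The weights are positive integers, so taking the maximum with $1$ changes no probability. The required output is therefore a $W$-sample of $S$, and $\mu=\mu_W(S)$.

Let $k$ be the position of the highest set bit of $\lfloor W\rfloor$, and let $K=2^k$. Then $k=O(d)$ and $K\le W<2K$. The query has three steps.

1. Apply Lemma 4. Bucket $(S')_r$ has weight $s_r2^r$, so the result is a $K$-sample of $S''$.
2. Apply Lemma 3 to $X=S'$, with $K$ in the role of $W$. The result is a $K$-sample of $S'$.
3. Apply Lemma 3 to $X=S$. The result is a $W$-sample of $S$.

By Lemma 3, $\mu_K(S'')\le4\mu_K(S')\le16\mu$. The expected time is therefore
$$O\big(1+\mu_K(S'')+\mu_K(S')+\mu\big)=O(1+\mu).$$

If each bucket is opened as soon as it is produced, a query needs only $O(1)$ words besides its output. Queries use fresh randomness and do not modify the structure, so these guarantees also hold conditionally on all earlier answers. ∎

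## 6. A by-product: truncated geometric variates

The proof above does not need these variates, but Lemma 2 also generates them. The following strengthens [1, Theorem 1.3], which allows $O(m)$ words.

**Corollary 6.** *Let $p\in(0,1)$ be a ratio of short integers, and let $m\ge1$ be a short integer. In $O(1)$ expected time and $O(1)$ words, we can generate $J\in\{1,\dots,m\}$ with*
$$\Pr[J=j]=\frac{p(1-p)^{j-1}}{1-(1-p)^m}.$$

*Proof.* Let $N=\lfloor1/p\rfloor$ and let every $p_j$ equal $p$. Run Walk, drawing the first jump from $\mathrm{Uniform}(\min\{m,N\})$. Return its first output as soon as it appears. If there is none, start a new attempt.

By Lemma 2, the stated law is that of the first output of the unmodified Walk, conditioned on there being an output. That event implies that the first jump is at most $m$. So restricting the first jump does not change this conditional law.

Each jump ends the attempt, by an output or by passing $m$, with probability at least
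$$\mathbb E[(N-u+1)p]\ge(N+1)p/2>1/2.$$
The first jump cannot pass $m$, so each attempt succeeds with probability more than $1/2$. The expected total number of jumps is at most $4$. ∎

*Remark.* Corollary 6 also repairs Case 2.2 of the generator in the arXiv version of [1]. As printed, that case accepts each index independently with its target probability and returns the first accepted index, which favours small indices. For $m=3$ and $p\to0$, its law tends to $(9,6,4)/19$ rather than to the uniform law.
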